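\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ATL}{\textsf{ATL}}
\newcommand{\ATLS}{\textsf{ATL}$^*$}
\newcommand{\CTL}{\textsf{CTL}}
\newcommand{\CTLS}{\textsf{CTL}$^*$}
\newcommand{\LTL}{\textsf{LTL}}
\newcommand{\CGS}{\textsf{CGS}}
\newcommand{\EXP}{\textsc{Exptime}}
\newcommand{\Co}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\R}{\mathbin{\mathsf{R}}}
\newcommand{\m}[1]{\mathit{#1}}
\newcommand{\Ag}{\mathit{Ag}}
\newcommand{\Ac}{\mathit{Ac}}
\newcommand{\env}{\mathit{env}}
\newcommand{\opp}{\mathit{opp}}
\newcommand{\lst}{\mathit{lst}}
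\newcommand{\en}{\mathit{en}}
\newcommand{\GS}{\mathcal{G}}
\newcommand{\Au}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\up}{{\uparrow}}

\title{On the Complexity of \ATL\ and \ATLS\ Module Checking\\ under Imperfect Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Module checking} asks whether an open system meets its specification however the environment restricts its own choices. Bozzelli and Murano proved that, under perfect information, the problem is \EXP-complete for \ATL\ and 3\EXP-complete for \ATLS. They left imperfect information open. We determine the complexity under imperfect information and perfect recall for every \emph{information pattern}, that is, for every way of ranking the agents by their observations and of selecting the coalitions allowed in formulas.

Suppose that in each allowed coalition, other than the set of all agents, the members are linearly ordered by information and observe at least what the environment observes. Then module checking is $(h+2)$-\EXP-complete for \ATLS\ and $(g+1)$-\EXP-complete for \ATL. Here $h$ is the largest number of information levels in such a coalition, and $g$ is the largest number of imperfect ones. A visible pushdown stack adds exactly one exponential. For every other pattern the problem is $\Pi^1_1$-complete for \ATL\ and $\Pi^1_3$-complete for \ATLS, already for a fixed formula.
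\end{abstract}

\section{Introduction}

\emph{Model checking} evaluates a temporal formula on the tree of all computations of a system. For an \emph{open} system this tree describes only the most permissive environment. \emph{Module checking}~\cite{KV96} therefore requires the formula to hold in every tree that the environment can obtain by disabling some of its choices. The problem is \EXP-complete for \CTL\ and 2\EXP-complete for \CTLS.

Jamroga and Murano showed that module checking is not a special case of model checking for the alternating-time logics \ATL\ and \ATLS~\cite{AHK02}, and they extended it to these logics~\cite{JM14,JM15}. Bozzelli and Murano~\cite{BM17} proved that the extension is \EXP-complete for \ATL\ and 3\EXP-complete for \ATLS. They asked what happens for infinite-state systems and under imperfect information. For pushdown systems with perfect information, both bounds rise by one exponential~\cite{BMP26}.

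This paper answers the question on imperfect information, for finite systems and for pushdown systems with a visible stack. Every agent, including the environment, has its own observation of the state and has perfect recall. Decidability turns out to depend on a single condition. In each coalition other than the set of all agents, the observations must form a chain, and each must be at least as fine as that of the environment. Different coalitions may be incomparable and may be nested in any order.

Under this condition, \ATLS\ module checking is $(h+2)$-\EXP-complete, where $h$ is the length of the longest such chain. For \ATL\ the level of perfect information is free: the problem is $(g+1)$-\EXP-complete, where $g$ counts imperfect levels only. The theorem of~\cite{BM17} is an instance of the case $h=1$, $g=0$. In particular, its 3\EXP\ bound survives imperfect information whenever the members of each coalition share an observation that refines the environment's.

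When the condition fails, the problem is $\Pi^1_1$-complete for \ATL\ and $\Pi^1_3$-complete for \ATLS. This happens already for one blind agent and a perfectly informed environment, a setting in which model checking is decidable~\cite{BMM17}.

The upper bounds rest on recording the truth values of all subformulas in the tree of the environment's observations, so that nesting adds no exponential. In the matching lower bounds the environment writes a computation, while the coalition runs a very long clock that the environment cannot see.

\medskip\noindent\textbf{Related work.}
Module checking against \CTL\ and \CTLS\ with an imperfectly informed environment is due to Kupferman and Vardi~\cite{KV97}. Its pushdown version is decidable if the stack is visible and undecidable otherwise~\cite{ALMSV13,Boz11}. Up to the formalisation of pruning, these decidable cases correspond to $h=0$. Multi-agent variants with uncertainty were proposed in~\cite{JM15,JM15b}. We know of no earlier classification for uncertain agents with perfect recall.

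The closest general result is the decidability of hierarchical instances of Strategy Logic with imperfect information, a logic that can express module checking~\cite{BMMRV21}. There, inner quantifiers must be at least as well informed as outer ones, and the number of exponentials depends on the nesting structure of the formula.

The role of information chains in games and distributed synthesis is classical~\cite{PR79,PR90,KV01,FS05}, and we borrow several tools from that literature. Levels are eliminated by narrowing and projection as in~\cite{KV99,KV01}. Nested counters kept by differently informed players go back to~\cite{PR79}, and address matching by temporal formulas to~\cite{VS85}. Section~\ref{sec:fork} builds on the usual undecidability argument for two incomparable players~\cite{PR79,PR90,DT11}. The use of blindness to compare nodes of equal depth, as in Section~\ref{sec:blind}, appears in~\cite{BMMRV21}.

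\section{Preliminaries}

Let $\m{AP}$, $\Ag$ and $\Ac$ be finite sets of propositions, agents and actions. The set $\Ag$ contains the environment $\env$ and at least one other agent. For $A\subseteq\Ag$, an \emph{$A$-decision} is an element of $\Ac^A$; it is \emph{full} if $A=\Ag$. Words are indexed from $0$. We write $w[i,j)$ for $w(i)\cdots w(j-1)$ and $w_{\ge i}$ for the suffix starting at $i$. Put $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$, so that $k$-\EXP\ is deterministic time $\exp_k(n^{O(1)})$.

\subsection{Concurrent Game Structures with Observations}

\begin{definition}[Open \CGS]
A \CGS\ is a tuple $\GS=\langle S,s_0,\m{Lab},\tau,(\sim_a)_{a\in\Ag}\rangle$. It consists of a set $S$ of states, an initial state $s_0$, a labeling $\m{Lab}:S\to2^{\m{AP}}$, a partial transition function $\tau:S\times\Ac^{\Ag}\to S$, and an equivalence $\sim_a$ on $S$ for each agent. An $A$-decision is \emph{available} at $s$ if it extends to some $d$ for which $\tau(s,d)$ is defined. Every state must have an available full decision, and $\sim_a$-equivalent states must have the same available $a$-actions.

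The \CGS\ is \emph{open} if at each state there is a unique available $\env$-action or a unique available $(\Ag\setminus\{\env\})$-decision.
\end{definition}

Let $O_a=S/{\sim_a}$, and let $o_a:S\to O_a$ be the quotient map, extended letter by letter to words. A \emph{pruning from $s$} is a map $\en:O_\env^*\to2^{\Ac}$ such that $\en(u)$ is a nonempty set of $\env$-actions available in the last class of $o_\env(s)\,u$.

A pruning defines a tree $T(s,\en)\subseteq S^*$ with root $\varepsilon$. Write $\lst(\nu)$ for the last state of $s\,\nu$. The node $\nu$ has label $\m{Lab}(\lst(\nu))$. A full decision $d$ is \emph{enabled} at $\nu$ if $\tau(\lst(\nu),d)$ is defined and $d(\env)\in\en(o_\env(\nu))$. It then leads to the child $\nu\cdot\tau(\lst(\nu),d)$. The trees $T(s_0,\en)$ are the \emph{strategy trees} of $\GS$.

A \emph{strategy} for $A\subseteq\Ag$ is a family of maps $f_a:O_a^*\to\Ac$, for $a\in A$. When started at a node $\nu$, it prescribes at $\nu\mu$ the $A$-decision $(f_a(o_a(\mu)))_{a\in A}$. Consider the nodes reached from $\nu$ by enabled decisions that extend the prescribed ones. The strategy is \emph{legal at $\nu$} if each of these nodes has such a decision. Its \emph{outcomes} are the infinite paths from $\nu$ formed in this way.

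\subsection{The Logics \ATLS\ and \ATL}

Formulas of \ATLS\ are generated by
\[
\varphi::=\mathtt{true}\mid p\mid\neg\varphi\mid\varphi\vee\varphi\mid\X\varphi\mid\varphi\U\varphi\mid\Co{A}\varphi .
\]
We use the usual abbreviations $\F$, $\G$ and $\varphi\R\varphi':=\neg(\neg\varphi\U\neg\varphi')$. In a \emph{state formula}, all temporal operators lie under quantifiers. A \emph{basic} formula has the form $\Co{A}\psi$. In \ATL, each such $\psi$ is $\X\varphi$, $\varphi\U\varphi'$ or $\varphi\R\varphi'$, with $\varphi,\varphi'$ state formulas.

Temporal operators have their standard meaning on paths. The formula $\Co{A}\psi$ holds at $\nu$ if some strategy for $A$ is legal at $\nu$ and all its outcomes satisfy $\psi$. This is the \emph{objective} semantics with synchronous perfect recall, as in~\cite{BMM17}. All outcomes share the history $\nu$, so passing it to the maps $f_a$ would change nothing.

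\begin{remark}\label{rem:paths}
Whatever the observations are, $\Co{\emptyset}$ and $\Co{\Ag}$ are the path quantifiers $\A$ and $\E$. Indeed, any path is the unique outcome of a strategy for $\Ag$ that depends on the elapsed time only.
\end{remark}

\subsection{Module Checking and Information Patterns}

The \emph{module-checking problem} asks, for a finite open \CGS\ $\GS$ and a state formula $\varphi$, whether $\varphi$ holds at the root of every strategy tree. We then write $\GS\models^r\varphi$. If every $\sim_a$ is the identity, this is the problem of~\cite{BM17}.

\begin{definition}[Information pattern]
An \emph{information pattern} over $\Ag$ consists of
\begin{itemize}
\item a preorder $\preceq$ on $\Ag$, where $a\preceq b$ means that $b$ is at least as well informed as $a$;
\item an upward closed, possibly empty, set $P$ of \emph{perfect} agents, with $a\preceq b$ for all $a\in\Ag$ and $b\in P$;
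\item a family $\mathcal C$ of coalitions that contains $\emptyset$ and $\Ag$.
\end{itemize}
Its instances are the pairs $(\GS,\varphi)$ such that $a\preceq b$ implies ${\sim_b}\subseteq{\sim_a}$, the relation $\sim_a$ is the identity for $a\in P$, and $\varphi$ uses only coalitions from $\mathcal C$.

The pattern is \emph{ordered} if, for each $A\in\mathcal C\setminus\{\Ag\}$, any two members of $A$ are comparable and $\env\preceq a$ for all $a\in A$.
\end{definition}

A \emph{level} is a class of the equivalence ${\preceq}\cap{\succeq}$. As $A$ ranges over $\mathcal C\setminus\{\Ag\}$, let $h$ be the largest number of levels that meet $A$, and let $g$ be the largest number of levels that meet $A\setminus P$. We write $\up a$ for $\{b\mid a\preceq b\}$. The following is our main result; pushdown systems are defined in Section~\ref{sec:pushdown}.

\begin{theorem}\label{thm:main}
Fix an information pattern. If it is ordered, module checking is complete for the following classes.
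\begin{center}\upshape
\begin{tabular}{l|c|c}
 & finite systems & pushdown systems, visible stack\\\hline
\ATLS & $(h+2)$-\EXP & $(h+3)$-\EXP\\
\ATL & $(g+1)$-\EXP & $(g+2)$-\EXP\\
fixed formula, $\env\notin P$ & $(g+1)$-\EXP & $(g+2)$-\EXP
\end{tabular}
\end{center}
If it is not ordered, then for both kinds of systems module checking is $\Pi^1_1$-complete for \ATL\ and $\Pi^1_3$-complete for \ATLS, and hardness holds for fixed formulas.
\end{theorem}

In the last row, the upper bound holds for every fixed \ATLS\ formula, and the lower bound for some \ATL\ formula. An ordered pattern with $\env\in P$ gives a perfect-information problem, by Remark~\ref{rem:paths}. For a fixed formula that problem is \textsc{Ptime}-complete on finite systems and \EXP-complete on pushdown systems~\cite{BM17,BMP26}.

\section{Decision procedures}\label{sec:upper}

This section proves the upper bounds of Theorem~\ref{thm:main} for finite systems and ordered patterns.

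\begin{theorem}\label{thm:upper}
For an ordered pattern, $\GS\models^r\varphi$ can be decided in time $\exp_{h+1}((|\GS|\,2^{|\varphi|})^{O(1)})$. If $\varphi$ is an \ATL\ formula or is fixed, it can be decided in time $\exp_{g+1}((|\GS|\,|\varphi|)^{O(1)})$.
\end{theorem}

We use alternating parity automata on complete labeled trees $t:\Upsilon^*\to\Sigma$, called $\Upsilon$-trees. An automaton is \emph{$n$-bounded} if it has at most $n$ states, colors and directions, and at most $2^n$ letters. Its transition function can then be written in space $2^{n^{O(1)}}$. We need three known facts.
\begin{itemize}
\item \emph{Complementation.} The dual automaton accepts the complement language~\cite{MS95}.
\item \emph{Simulation.} An $n$-bounded automaton can be turned, in time $2^{n^{O(1)}}$, into an equivalent nondeterministic one with $n^{O(1)}$ colors~\cite{MS95}. Within the same time bound one can thus decide emptiness, or project away a component of the labels.
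\item \emph{Narrowing.} Let $\rho:\Upsilon\to\Upsilon'$. If every direction $\gamma$ in the transitions of $\Au$ is replaced by $\rho(\gamma)$, the new automaton accepts an $\Upsilon'$-tree $t$ iff $\Au$ accepts $t\circ\rho$~\cite{KV99}.
\end{itemize}

\subsection{From basic formulas to tree automata}

By Remark~\ref{rem:paths} we may replace $\Co{\Ag}\psi$ by $\neg\Co{\emptyset}\neg\psi$. This can be done within \ATL, since $\U$ and $\R$ are dual and $\X$ is self-dual. So assume that $\Co{\Ag}$ does not occur in $\varphi$.

Let $B_\varphi$ be the set of basic subformulas of $\varphi$. For $\Co{A}\psi\in B_\varphi$, let $[\psi]$ be the \LTL\ formula obtained by treating the maximal basic subformulas of $\psi$ as propositions.

An \emph{annotation from $s$} is an $O_\env$-tree $(\en,V)$, where $\en$ is a pruning from $s$ and $V(u)\subseteq S\times B_\varphi$ for all $u$. It extends the label of each node $\nu$ of $T(s,\en)$ by the formulas $\beta$ with $(\lst(\nu),\beta)\in V(o_\env(\nu))$.

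We prove both bounds at once. For the first, put $\ell=h$ and $n=|\GS|\,2^{|\varphi|}$. For the second, put $\ell=g$ and $n=|\GS|\,|\varphi|$.

\begin{lemma}\label{lem:basic}
For $s\in S$ and $\beta=\Co{A}\psi\in B_\varphi$ one can construct an $\exp_\ell(n^{O(1)})$-bounded automaton $\Au_{s,\beta}$ with the following property. It accepts an annotation $(\en,V)$ from $s$ iff some strategy for $A$ is legal at the root of $T(s,\en)$ and all its outcomes satisfy $[\psi]$ under the extended labeling.
\end{lemma}

\begin{proof}
We choose a set $B\subseteq A$ and a word automaton $W$ for $[\psi]$ with a total transition relation.
\begin{itemize}
\item For the first bound, $B=A$, and $W$ is a universal co-B\"uchi automaton with $2^{O(|\varphi|)}$ states~\cite{VW94}.
\item For the second bound, $B=A\setminus P$, and $W$ is a deterministic parity automaton with a constant number of states. Four states suffice for \ATL; for a fixed formula use determinization~\cite{Saf88}.
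\end{itemize}
Split $B$ by levels into $B_1,\dots,B_k$, from best to worst informed. Thus $k\le\ell$. Let $o_j:S\to O_j$ be the common observation map of $B_j$, and put $O_0=S$. As the pattern is ordered, there are canonical maps
\[
O_0\to O_1\to\dots\to O_k\to O_\env .
\]

We first define an automaton $\Au_0$ on $S$-trees whose labels are triples $(e,v,d)$ with $e\subseteq\Ac$, $v\subseteq S\times B_\varphi$ and $d\in\Ac^B$. Its states are pairs $(s',q)$, with $s'\in S$ and $q$ a state of $W$, and they inherit the color of $q$. It starts with $s$ and the initial state of $W$.

Fix a state $(s',q)$ and a label $(e,v,d)$. For $d'\in\Ac^{A\setminus B}$, let $\m{Post}(d')$ be the set of states $\tau(s',d'')$ such that $d''$ extends $d\cup d'$ and $d''(\env)\in e$. Let $Q'$ be the set of $W$-successors of $q$ on the letter $\m{Lab}(s')\cup\{\beta'\mid(s',\beta')\in v\}$. The transition is
\[
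\bigvee_{d':\ \m{Post}(d')\ne\emptyset}\ \ \bigwedge_{s''\in\m{Post}(d')}\ \ \bigwedge_{q'\in Q'}\ \bigl(\text{direction }s'',\ \text{state }(s'',q')\bigr).
\]
If $A=B$, there is at most one disjunct. The automaton then checks that the decisions in the labels are legal and that $W$ accepts all their outcomes. If $A\neq B$, then $W$ is deterministic, so a run chooses one $d'$ for each history that it visits. Such a choice is exactly a strategy for the perfect agents in $A\setminus B$. In both cases, $\Au_0$ accepts iff the $B$-decisions in the labels can be completed to a legal behavior of $A$ whose outcomes satisfy $[\psi]$.

For $j=1,\dots,k$, obtain $\Au_j$ from $\Au_{j-1}$ by narrowing along $O_{j-1}\to O_j$ and then projecting away the $B_j$-decisions. By induction, $\Au_j$ accepts $t$ iff there are maps $f_i:O_i^*\to\Ac^{B_i}$, for $i\le j$, such that $\Au_0$ accepts the tree that labels $\nu$ by $t(o_j(\nu))$ together with all $f_i(o_i(\nu))$. The narrowing of $\Au_k$ to $O_\env$ is therefore the required automaton. Each of the $k$ projections costs one exponential.
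\end{proof}

\subsection{Upper bounds for ordered patterns}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For a pruning $\en$ from $s_0$ and $u\in O_\env^*$, put $\en_u(u')=\en(uu')$. The subtree of $T(s_0,\en)$ at $\nu$ is $T(\lst(\nu),\en_u)$, where $u=o_\env(\nu)$. So, given $\en$, the truth of a state formula at $\nu$ depends only on $\lst(\nu)$ and $u$.

Call an annotation $(\en,V)$ from $s_0$ \emph{correct} if, for every $u$, every $s$ in the last class of $o_\env(s_0)\,u$, and every $\beta\in B_\varphi$,
\[
(s,\beta)\in V(u)\iff\Au_{s,\beta}\text{ accepts the subtree of }(\en,V)\text{ at }u .
\]
By Lemma~\ref{lem:basic} and induction on $\beta$, an annotation is correct exactly when, for all such $u,s,\beta$, we have $(s,\beta)\in V(u)$ iff $\beta$ holds at the root of $T(s,\en_u)$. Hence $\GS\not\models^r\varphi$ iff some correct annotation makes $\varphi$ false at the root.

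One alternating automaton accepts these annotations. At the root it checks that $\varphi$ is false according to $\m{Lab}(s_0)$ and $V(\varepsilon)$. It also visits every node $u$, remembering the last class, and checks that $\en(u)$ is a nonempty set of available actions. There, for each $s$ in that class and each $\beta$, it launches $\Au_{s,\beta}$ if $(s,\beta)\in V(u)$, and the dual automaton otherwise.

This automaton is $\exp_\ell(n^{O(1)})$-bounded. It can be built and tested for emptiness in time $\exp_{\ell+1}(n^{O(1)})$.
\end{proof}

\section{Hardness of module checking for ordered patterns}\label{sec:lower}

We now show that Theorem~\ref{thm:upper} is optimal.

\begin{theorem}\label{thm:lower}
Fix an ordered pattern with $\env\notin P$. Already for turn-based structures:
\begin{enumerate}
\item[(a)] module checking is $(g+1)$-\EXP-hard for a fixed \ATL\ formula;
\item[(b)] if $h\ge1$, then \ATLS\ module checking is $(h+2)$-\EXP-hard for a fixed \CGS.
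\end{enumerate}
\end{theorem}

The ordered cases not covered by this theorem follow from known results, because perfect-information structures respect every pattern. Hardness for \EXP\ and 2\EXP\ holds already for \CTL\ and \CTLS~\cite{KV96}. If $\env\in P$ then $g=0$ and $h\le1$, so only \ATLS\ with $h=1$ remains.

By~\cite{BM17}, that problem is 3\EXP-hard for turn-based structures with two agents $\m{sys}$ and $\env$. By determinacy, $\Co{\m{sys}}\psi$ is equivalent to $\neg\Co{\env}\neg\psi$, so either quantifier suffices together with $\A$ and $\E$. Take $A\in\mathcal C\setminus\{\emptyset,\Ag\}$. Give the role of $\m{sys}$ to a member of $A$ if $\env\notin A$, and to an agent outside $A$ otherwise. Give all further agents a single action. Then $\Co{A}$ acts as one of the two quantifiers.

Each reduction below produces $\GS$ and $\Phi$ such that the input is positive iff \emph{some} strategy tree satisfies $\Phi$, that is, iff $\GS\not\models^r\neg\Phi$.

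\medskip\noindent\textbf{Arenas.}
An \emph{arena} has a finite list of \emph{tracks}. In each of the rounds $0,1,2,\dots$, one letter is written on each track, in the order of the list. We use the name of a track also for the infinite word written on it.

A track has a finite alphabet and an \emph{owner}, which is an agent or the \emph{oracle}. It also has an upward closed set of \emph{viewers} that contains $P$. A deterministic finite automaton, the \emph{monitor}, reads the letters as they are written.

The arena defines a turn-based open \CGS. A state consists of the track that is due, the last letter written, and the state of the monitor. The owner of the track chooses the next letter, with $\env$ acting for the oracle; the other agents have one action. Perfect agents observe the state. Any other agent observes which track is due, and observes the last letter iff it views the track of that letter. This \CGS\ respects the pattern. An owner need not view its own track.

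The proposition $[x=\sigma]$ holds just after $\sigma$ has been written on track $x$. Further propositions are supplied by the monitor. Let
\[
\m{norm}:=\A\G\Bigl(\bigwedge_{x,\sigma}\bigl(\E\X[x=\sigma]\to\A\X[x=\sigma]\bigr)\wedge\bigwedge_{y,\sigma,\sigma'}\bigl(\E\X[y=\sigma]\to\E\X[y=\sigma']\bigr)\Bigr),
\]
where $x$ ranges over the oracle's tracks and $y$ over the tracks owned by $\env$.

A strategy tree is \emph{normal} if it satisfies $\m{norm}$. This means that exactly one letter is enabled whenever an oracle track is due, and that nothing else is pruned. So normal trees correspond to the ways of choosing the oracle's letters as a function of what $\env$ has observed. If $\env$ belongs to a coalition, it can and must play these letters on the oracle's tracks. We leave this part of its strategy implicit.

\medskip\noindent\textbf{Encoding of counters.}
Let $K=\{0,1,\dot0,\dot1\}$. The word $\m{cnt}_N\in K^\omega$ lists the numbers $0,1,2,\dots$ modulo $2^N$ as blocks of $N$ bits, least significant bit first. The first letter of each block is dotted.

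For $w\in K^\omega$, let $\m{inc}_w(i)$ be the letter $w(i)$, with its bit flipped iff all bits from the last dotted position $\le i$ up to position $i-1$ are $1$. If there is no dotted position, start from $0$. For $i<i'$ define
\[
I_w(i,i'):\qquad w(i')=\m{inc}_w(i),\quad\text{and if }i=0\text{ then }w[0,i')\in\dot0\,0^* .
\]
Induction on blocks gives
\begin{equation}\label{eq:cnt}
w=\m{cnt}_N\iff I_w(i,i+N)\text{ holds for all }i .
\end{equation}
The word $w$ \emph{rings} at the least $i$ such that $w(i)$ is dotted and $w[0,i)$ has a suffix in $\dot1\,1^*$. Thus $\m{cnt}_N$ rings at $N2^N$.

\medskip\noindent\textbf{Encoding of computations.}
Alternating space $\exp_k(n^{O(1)})$ equals $(k+1)$-\EXP~\cite{CKS81}. Let $\M$ be an alternating one-tape machine with two moves $l,r$ in each configuration, in which halting configurations repeat forever. Suppose that $\M$ uses fewer than $N-1$ cells on the input $\alpha$.

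We encode a run by a concatenation of words $\#_dC$. Here $C$ is a configuration of length $N-1$, and the \emph{separator} $\#_d$ names the move that led to $C$, with $d=l$ initially. After move $d$, the content of a cell is a function $\m{next}_d$ of the previous contents of that position and its two neighbors.

For $\m{dir}\in\{l,r\}^\omega$, an infinite word $x$, and $i<i'$, let $J(i,i')$ be the conjunction of three conditions.
\begin{itemize}
\item If $i=0$, then $x[0,i')$ is $\#_l$ followed by the initial configuration on $\alpha$, padded with blanks.
\item If $x(i)$ is a separator, so is $x(i')$. If moreover $x[i,i')$ contains a universal state, then $x(i')=\#_{\m{dir}(i')}$.
\item If $x(i)$ is not a separator, then $x(i')=\m{next}_d(x(i-1),x(i),x(i+1))$, where $\#_d$ is the last separator before position $i'$. The condition fails if this expression is undefined.
\end{itemize}
If $J(i,i+N)$ holds for all $i$, then by induction the separators are at the multiples of $N$, and $x$ encodes a run whose universal moves are dictated by $\m{dir}$. The converse is immediate. Consequently:

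\begin{quote}
$(*)$\quad $\M$ accepts $\alpha$ iff one can choose $x(i)$ as a function of $\m{dir}[0,i+1)$ so that, for every $\m{dir}$, the word $x$ contains an accepting state and $J(i,i+N)$ holds for all $i$.
\end{quote}

\noindent\textbf{Construction for Theorem~\ref{thm:lower}(a).}
Let $k=g$. Choose $A\in\mathcal C\setminus\{\Ag\}$ and agents $a_1\succ\dots\succ a_k$ in $A\setminus P$; take $A=\emptyset$ if $k=0$. Choose an agent $\opp\notin A$. Let $\M$ accept a $(k+1)$-\EXP-complete language in space $\exp_k(|\alpha|^{O(1)})$. Put
\[
N_0=n,\qquad N_j=N_{j-1}2^{N_{j-1}} ,
\]
with $n$ polynomial in $|\alpha|$ and so large that $(*)$ applies to $N=N_k$. The tracks are, in this order,
\[
b_k,\dots,b_1,\ \m{dir},\ x,\ c_k,\dots,c_1,\ b_0 .
\]
The oracle owns $x$. Agent $\opp$ owns $\m{dir}$ and the binary tracks $b_j$. Agent $a_j$ owns $c_j$, whose alphabet is $K$.

Everybody views $\m{dir}$ and $x$. For $1\le j<k$, the viewers of $b_j$ are $\up a_j$. The other tracks are viewed by $P$ only. Thus $a_j$ views exactly $\m{dir},x,b_j,\dots,b_{k-1}$. Since the pattern is ordered and $\env\notin P$, the environment views only $\m{dir}$ and $x$. Normal trees therefore correspond to the functions in $(*)$.

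Along a path we define start times $t_j$ and ring times $r_j$, which may be infinite.
\begin{itemize}
\item $t_k$ is the first round with $b_k=1$, and $t_{j-1}$ is the first round $\ge t_j$ with $b_{j-1}=1$.
\item $r_0=t_0+n$. For $j\ge1$, let $w_j=(c_j)_{\ge t_j}$, and let $r_j$ be the round in which $w_j$ rings.
\end{itemize}
In round $r_{j-1}$, for $1\le j\le k$, the monitor performs \emph{test $j$}, which is $I_{w_j}(t_{j-1}-t_j,\ r_{j-1}-t_j)$. In round $r_k$ it tests $J(t_k,r_k)$. Once a test fails, $\m{err}$ holds forever. The proposition $\m{go}$ holds just after the first $1$ on $b_k$, and $\m{acc}$ holds just after an accepting state is written on $x$.

The monitor needs a counter up to $n$, a position in $\alpha$, and a constant amount of further memory. So it has polynomial size.

\begin{lemma}\label{lem:clock}
Let $\nu$ be a $\m{go}$-node of a normal tree.
\begin{enumerate}
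\item[(i)] If a strategy for $A$ enforces $\G\neg\m{err}$ from $\nu$, then $r_k=t_k+N_k$ on all its outcomes.
\item[(ii)] Some strategy for $A$ from $\nu$ passes tests $1,\dots,k$ and has $r_k=t_k+N_k$ on all its outcomes.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We show by induction on $j$ that $r_j=t_j+N_j$ on every outcome with $t_j<\infty$. For $j=0$ this is the definition.

Let $j\ge1$, let $\pi$ be such an outcome, and let $i\ge0$. Consider the outcome $\pi'$ on which $\opp$ plays as on $\pi$, except that after $\nu$ it writes a single $1$ on $b_{j-1}$, in round $t_j+i$. The word $x$ and the observations of $a_j$ are unchanged. Hence $t_j$ and $w_j$ are unchanged.

On $\pi'$ we have $t_{j-1}=t_j+i$, so by induction $r_{j-1}=t_j+i+N_{j-1}$. Test $j$ on $\pi'$ gives $I_{w_j}(i,i+N_{j-1})$. Since $i$ was arbitrary, \eqref{eq:cnt} yields $w_j=\m{cnt}_{N_{j-1}}$, which rings at $N_j$.

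(ii) The node $\nu$ determines $t_k$, and $a_j$ views $b_j,\dots,b_{k-1}$. So $a_j$ recognizes round $t_j$ before $c_j$ is due in that round. Let it write $\m{cnt}_{N_{j-1}}$ from then on. Then $r_j=t_j+N_j$ whenever $t_j$ is finite, and the tests succeed by~\eqref{eq:cnt}.
\end{proof}

Now consider the \ATL\ formula
\[
\Phi:=\m{norm}\wedge\A\F\,\m{acc}\wedge\A\G\bigl(\m{go}\to\Co{A}\G\neg\m{err}\bigr),
\]
which does not depend on $\alpha$. In a normal tree, for each $\m{dir}$ and $i$ there is a $\m{go}$-node with $t_k=i$ that is compatible with $\m{dir}$. Every strategy legal at that node has an outcome carrying $\m{dir}$. By Lemma~\ref{lem:clock}, the last conjunct of $\Phi$ therefore holds iff $J(i,i+N_k)$ holds for all $\m{dir}$ and $i$. Together with $(*)$, this proves part~(a).

\medskip\noindent\textbf{Construction for Theorem~\ref{thm:lower}(b).}
Let $k=h\ge1$, and choose $A$, $a_1\succ\dots\succ a_k$ and $\opp$ as before, except that $a_1$ may now be perfect. We make the clock of $a_1$ doubly exponential, without hiding anything from $a_1$. Put
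\[
N_1=n\,2^n\,2^{2^n},\qquad N_j=N_{j-1}2^{N_{j-1}}\quad(j\ge2).
\]
Then $N_k\ge\exp_{k+1}(n)$, so $\M$ can be chosen to accept a $(k+2)$-\EXP-complete language. We change the arena as follows.
\begin{itemize}
\item The alphabet of $c_1$ is $K\times K$. Let $u$ be the first component of $(c_1)_{\ge t_1}$. The rounds in which $u$ is dotted are called \emph{cells}. Let $v$ be the sequence of second components written in the cells.
\item The time $r_1$ is the round in which $v$ rings, and $t_0$ is the first cell with $b_0=1$. There is no $r_0$.
\item Test 1 is made in the round in which $u$ rings. It requires the letters of $v$ from earlier rounds to form a word in $\dot0\,0^*$.
\item The first clause of $J$ only asks for the initial configuration on \emph{some} input.
\end{itemize}
The arena is now independent of $\alpha$ and $n$. A \CTLS\ formula $\m{init}$ of polynomial size fixes the first $|\alpha|+2$ letters of $x$, which restores the first clause of $J$.

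The monitor supplies some further propositions, which can hold only at the end of a round $\ge t_1$. The propositions $\m{first}$, $\m{cell}$ and $\m{chal}$ mark round $t_1$, the cells, and round $t_0$. The proposition $\m{bit}$ says that the current bit of $u$ is $1$. For $\sigma\in K$, the propositions $u_\sigma$ and $u^+_\sigma$ say that the current letter of $u$, respectively the current value of $\m{inc}_u$, is $\sigma$. At cells, $v_\sigma$ and $v_\sigma^+$ say the same of $v$.

Write $\bigcirc$ for $\X^m$, where $m$ is the number of tracks, and put
\begin{align*}
\theta_1&:=\G\Bigl(\m{first}\to u_{\dot0}\wedge\bigwedge_{0<i<n}\bigcirc^iu_0\Bigr)\wedge\bigwedge_{\sigma\in K}\G\bigl(u^+_\sigma\to\bigcirc^nu_\sigma\bigr),\\
\m{same}&:=\m{cell}\wedge\bigwedge_{0\le i<n}\bigl(\bigcirc^i\m{bit}\leftrightarrow\F(\m{chal}\wedge\bigcirc^i\m{bit})\bigr),\\
\theta_2&:=\bigwedge_{\sigma\in K}\G\Bigl(\bigl(\m{same}\wedge v^+_\sigma\wedge\X(\neg\m{same}\U\m{chal})\bigr)\to\F(\m{chal}\wedge v_\sigma)\Bigr),\\
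\theta&:=\G\neg\m{err}\wedge\theta_1\wedge\theta_2 .
\end{align*}
If $t_1=\infty$, both $\theta_1$ and $\theta_2$ hold trivially. Otherwise, by~\eqref{eq:cnt}, $\theta_1$ says that $u=\m{cnt}_n$. In that case the block of $u$ that starts at cell number $i$ has value $i\bmod2^n$. The premise in $\theta_2$ selects the last cell before $t_0$ whose block has the same value as that of $t_0$. So $\theta_2$ says that, if $t_0$ is cell number $i+2^n$ for some $i\geq 0$, then $v(i+2^n)=\m{inc}_v(i)$.

Call an outcome \emph{quiet} if $\opp$ writes only $0$ on $b_0$ along it.

\begin{lemma}\label{lem:clock2}
In the modified arena, Lemma~\ref{lem:clock}(i) holds for the quiet outcomes of every strategy that enforces $\theta$. Lemma~\ref{lem:clock}(ii) holds with a strategy that also enforces $\theta_1\wedge\theta_2$.
\end{lemma}

\begin{proof}
Take a quiet outcome $\pi$ with $t_1<\infty$. By $\theta_1$ we have $u=\m{cnt}_n$, and by test 1 we have $v[0,2^n)\in\dot0\,0^*$.

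Given $i$, consider an outcome that follows $\pi$ until $b_0$ is due in cell number $i+2^n$, at which point $\opp$ writes $1$. Since $b_0$ is the last track, the letters of $v$ up to position $i+2^n$ are those of $\pi$. The new outcome satisfies $\theta_1\wedge\theta_2$, so $v(i+2^n)=\m{inc}_v(i)$ on $\pi$.

By~\eqref{eq:cnt}, $v=\m{cnt}_{2^n}$, and hence $r_1=t_1+N_1$. This is the base case. The induction step for $j\ge2$ is that of Lemma~\ref{lem:clock}, because $a_j\notin P$ and changing $b_{j-1}$ keeps an outcome quiet.

For (ii), let $a_1$ write $u=\m{cnt}_n$ and $v=\m{cnt}_{2^n}$, and let the other agents play as before.
\end{proof}

Every word $\m{dir}$ compatible with a $\m{go}$-node occurs on a quiet outcome. So, as in part~(a), $\M$ accepts $\alpha$ iff some strategy tree satisfies
\[
\m{norm}\wedge\m{init}\wedge\A\F\,\m{acc}\wedge\A\G\bigl(\m{go}\to\Co{A}\theta\bigr).
\]
This formula has polynomial size, which completes the proof of Theorem~\ref{thm:lower}.

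\section{Undecidability of module checking for all other patterns}\label{sec:undec}

\begin{theorem}\label{thm:undec}
For a pattern that is not ordered, module checking is $\Pi^1_1$-complete for \ATL\ and $\Pi^1_3$-complete for \ATLS. Hardness holds for fixed formulas and turn-based structures.
\end{theorem}

\noindent\textbf{Membership.}
We have $\GS\not\models^r\varphi$ iff there are a pruning and sets of nodes $V_\beta$, for $\beta\in B_\varphi$, that make $\varphi$ false at the root and satisfy the following condition. For each node $\nu$ and each $\beta=\Co{A}\psi$, we have $\nu\in V_\beta$ iff $A$ can enforce $[\psi]$ from $\nu$, with basic subformulas interpreted by the given sets.

The statement ``$A$ can enforce $[\psi]$'' has the form ``there is a strategy such that for all paths an arithmetical condition holds''. It is thus $\Sigma^1_2$, and the whole statement is $\Sigma^1_3$.

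For \ATL, note that the first $j$ steps of a strategy are described by a finite table. By K\"onig's lemma, $A$ can enforce a release or next formula iff, for every $j$, some table is legal for $j$ steps and causes no violation within them. Likewise, $A$ can enforce an until formula iff there is $i$ such that, for every $j\ge i$, some table is legal for $j$ steps and fulfils the formula within $i$ steps. These conditions are arithmetical, so the whole statement is $\Sigma^1_1$.

\medskip\noindent\textbf{Machines reading a stream.}
For hardness we use deterministic one-tape machines with a unary input $n$ and a \emph{stream} $(X,Y,Z)$ of three infinite binary words. Each tape cell has an extra read-only field, initially empty. In step $i$, the letter $(X(i),Y(i),Z(i))$ is placed in the first empty field. In the same step the machine makes one move, or waits if the field it scans is still empty. Such machines can simulate Turing machines with oracles $X,Y,Z$.

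For a finite stream $w$, let $C(w)\in\Gamma^\omega$ be the configuration after $|w|$ steps. There are local rules with
\[
C(w\sigma)(j)=\m{next}_\sigma\bigl(C(w)(j-1),C(w)(j),C(w)(j+1)\bigr),
\]
where letters at negative positions are $\bot$. We abbreviate this as $C(w\sigma)=\m{next}_\sigma(C(w))$. The machine \emph{beeps} when its head is on the first cell in a designated state. This is a condition $C(w)(0)\in\Gamma_b$, for a subset $\Gamma_b$ of $\Gamma$.

We use two normal forms~\cite[Chapter 16]{Rog67}.
\begin{itemize}
\item There is a uniformly computable family of trees $T_n\subseteq\mathbb N^*$ such that $L_1=\{n\mid T_n\text{ has an infinite branch}\}$ is $\Sigma^1_1$-complete. Let $\M_1$ ignore $Y$ and $Z$, read $X$ as $0^{k_0}10^{k_1}1\cdots$, and beep if some $k_0\cdots k_i$ is not in $T_n$. Then $n\in L_1$ iff, for some $X$ with infinitely many $1$s, $\M_1$ never beeps.
\item There is a $\Sigma^1_3$-complete set of the form $L_3=\{n\mid\exists X\forall Y\exists Z\,\forall i\exists j\ \rho^{X,Y,Z}(n,i,j)\}$, with $\rho$ computable. Let $\M_3$ search for a suitable $j$ for $i=0,1,\dots$ in turn, and beep after each success. Then $n\in L_3$ iff $\exists X\forall Y\exists Z$ such that $\M_3$ beeps infinitely often.
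\end{itemize}
Below, $\M$ is either machine. Only the ultimately constant word $C(\varepsilon)$ depends on $n$. It will be built into the monitor, so the formulas are fixed.

As the pattern is not ordered, some $A\in\mathcal C\setminus\{\Ag\}$ violates the defining condition. Fix $\opp\notin A$. There are two cases.

\subsection{An agent that misses something the environment sees}\label{sec:blind}

Suppose that $\env\not\preceq a$ for some $a\in A$. The tracks are $c,s,x,y,z$, followed by a track owned by $a$. The oracle owns $c$, with alphabet $\Gamma$, and the binary track $x$. Agent $\opp$ owns the binary tracks $s,y,z$. These five tracks are viewed by $\up\env$.

The track of $a$ is \emph{silent}: the monitor reads its letter, but the letter is not stored as the last letter in the state of the \CGS. Since $a\notin\up\env$, agent $a$ observes only which track is due. Its strategy from a node is therefore just a sequence of letters.

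Let $t$ be the first round with $s=1$, and let $w_i$ be the stream written on $(x,y,z)$ in the first $i$ rounds. The oracle is meant to write $C(w_t)$ on $c$ from round $t$ on. A letter of $a$ is a tuple
\[
(\xi,\eta,e,\gamma)\in\{0,1\}\times\{0,1,*\}\times\mathbb Z_3\times(\Gamma\cup\{\bot\})^3 .
\]
When the monitor reads this letter in round $i$, it enters a sink $\m{miss}$ if $\eta\notin\{*,y(i)\}$. Otherwise it enters a second sink, unless all the following conditions hold.
\begin{enumerate}
\item[(A1)] $\xi=x(i)$.
\item[(A2)] If $t=0$, then $c(i)=C(\varepsilon)(i)$.
\item[(A3)] If $t\le i$, then one of the following holds:
\begin{itemize}
\item $t\equiv e\pmod3$ and $\gamma=(c(i-2),c(i-1),c(i))$, with $\bot$ in place of letters from before round $t$;
\item $t\equiv e+1\pmod 3$, $t>0$, and $c(i)=\m{next}_\sigma(\gamma)$, where $\sigma$ is the last letter of $w_t$.
\end{itemize}
\end{enumerate}
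If no sink is entered, the monitor forgets the letter of $a$. Hence, in a normal tree, \emph{the moves of $\opp$ determine at most one sink-free path from a given node}. This holds even if $\env$ is perfect.

The proposition $\m{stop}$ holds in both sinks, and $\m{miss}$ holds in the first. The remaining propositions are false in the sinks. Outside them, $\m{started}$ holds from the first $1$ on $s$ onwards. Before that, $\m{idle}_q$ holds at the beginning of each round congruent to $q$ modulo $3$, and $\m{beep}$ holds just after a letter of $\Gamma_b$ is written on $c$. A path from the root is \emph{main} if it satisfies $\G(\neg\m{started}\wedge\neg\m{stop})$. Put
\[
\Phi_0:=\m{norm}\wedge\Co{A}(\m{started}\R\neg\m{stop})\wedge\bigwedge_{q\in\mathbb Z_3}\A\G\bigl(\m{idle}_q\to\Co{A}(\m{idle}_{q+2}\R\neg\m{stop})\bigr).
\]

\begin{lemma}\label{lem:blind}
\begin{enumerate}
\item[(i)] If a strategy tree satisfies $\Phi_0$, there is $X$ with the following property. For all $Y,Z$, there is exactly one main path with $y=Y$ and $z=Z$. On this path $x=X$, and $c(i)=C(w_i)(0)$ for all $i$.
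\item[(ii)] For each $X$, some strategy tree satisfies $\Phi_0$ and has $x=X$ on every path.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a strategy for the second conjunct, and let $X$ be the sequence of its components $\xi$. Its outcomes with $s=0^\omega$ are main, and they realize all $Y,Z$. They have $x=X$ by (A1). Uniqueness was noted above.

Let $\nu$ be an idle node at the beginning of round $i$, and let $f$ be the strategy that the last conjunct provides at $\nu$. Consider the outcome of $f$ on which $\opp$ writes $1$ on $s$ in round $i$, and $0$ at all its other turns. It never meets $\m{idle}_{i+2}$, so it is sink-free. Let $D(\nu)$ be the word $c_{\ge i}$ on this path. By (A2), $D(\varepsilon)=C(\varepsilon)$.

Let $\nu'$ be an idle node one round below $\nu$, and let $\sigma$ be the stream letter of that round. Let $\opp$ make the moves that lead to $\nu'$, and then those that define $D(\nu')$. The resulting outcome of $f$ never meets $\m{idle}_{i+2}$ either, so it is sink-free. By uniqueness, it passes through $\nu'$ and carries $D(\nu')$.

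In round $i+1+j$, agent $a$ writes the same letter $(\xi,\eta,e,\gamma)$ on both outcomes. Condition (A3) holds with $t=i$ on the first and with $t=i+1$ on the second. This forces $e\equiv i\pmod3$. Therefore
\[
\gamma=\bigl(D(\nu)(j-1),D(\nu)(j),D(\nu)(j+1)\bigr)\quad\text{and}\quad D(\nu')(j)=\m{next}_\sigma(\gamma).
\]
So $D(\nu')=\m{next}_\sigma(D(\nu))$, and by induction $D(\nu)=C(w_i)$ for every idle node $\nu$ of round $i$. Since $c$ precedes $s$, every path through $\nu$ has $c(i)=D(\nu)(0)$.

(ii) Let the oracle write $X$ on $x$. On $c$, let it write $C(w_i)(0)$ in each round $i\le t$, and $C(w_t)(i-t)$ in each round $i>t$. These letters depend only on tracks that $\env$ views.

For the second conjunct, $a$ plays $\xi=X(i)$ and $\eta=*$ in round $i$. From an idle node of round $i$, it plays in round $i+j$ the letter
\[
\Bigl(X(i+j),\ *,\ i\bmod3,\ \bigl(C(w_i)(j-2),C(w_i)(j-1),C(w_i)(j)\bigr)\Bigr).
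\]
Outcomes with $t\in\{i,i+1\}$ then satisfy (A1)--(A3) forever. All other outcomes reach $\m{idle}_{i+2}$ without entering a sink.
\end{proof}

In a tree that satisfies $\Phi_0$, every $\m{beep}$-node lies on a main path, and on main paths $\m{beep}$ reports the beeps of $\M$. So for $\M=\M_1$, we have $n\in L_1$ iff some strategy tree satisfies the \ATL\ formula
\[
\Phi_0\wedge\A\G\,\A\F[x=1]\wedge\A\G\neg\m{beep}.
\]
For $\M=\M_3$, put
\[
\chi:=\Co{A}\bigl(\F\,\m{started}\vee\F\,\m{miss}\vee(\G\neg\m{stop}\wedge\F\G\neg\m{beep})\bigr).
\]
Take a tree that satisfies $\Phi_0$, with $X$ as in Lemma~\ref{lem:blind}(i). We claim that $\chi$ holds iff there is $Y$ such that, for all $Z$, $\M_3$ beeps only finitely often.

Given such a $Y$, let $a$ play $\xi=X(i)$ and $\eta=Y(i)$ in round $i$. Each outcome then starts, or enters $\m{miss}$, or is a main path with $y=Y$. So $\chi$ holds. Conversely, given a strategy for $\chi$, let $Y$ be the sequence of its components $\eta$, with $*$ read as $0$. For any $Z$, the outcome with $s=0^\omega$, $y=Y$ and $z=Z$ neither starts nor enters $\m{miss}$. It is therefore main and has finitely many beeps. This proves the claim.

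Hence $n\in L_3$ iff some strategy tree satisfies $\Phi_0\wedge\neg\chi$.

\subsection{Two incomparable agents}\label{sec:fork}

In the remaining case, $A$ contains incomparable agents $a,b$ with $\env\preceq a$ and $\env\preceq b$. The tracks are
\[
c,\ c',\ s,\ s',\ x,\ y,\ y',\ z,\ z' .
\]
The first two have alphabet $\Gamma$, and the others are binary. Agent $a$ owns $c$ and $y$, agent $b$ owns $c'$ and $y'$, the oracle owns $x$, and $\opp$ owns the rest.

The tracks $s,z$ are viewed by $\up a$, the tracks $s',z'$ by $\up b$, and all others by $P$ only. So $a$ views only $s,z$, and $b$ views only $s',z'$. The environment views nothing, since $a\preceq\env$ or $b\preceq\env$ would make $a$ and $b$ comparable. A normal tree is thus given by a single word $X$ on $x$.

Let $t$ and $t'$ be the first rounds with $s=1$ and $s'=1$. Define $w_i$ as before, and let $\m{beep}$ hold just after a letter of $\Gamma_b$ is written on $c$ in a round $\le t$. The monitor raises $\m{err}$ when one of the following conditions is violated.
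\begin{enumerate}
\item[(B1)] $y=y'$.
\item[(B2)] If $t=0$, then $c=C(\varepsilon)$.
\item[(B3)] Suppose that $t'<\infty$ and $z[0,t')=z'[0,t')$. If $t=t'$, then $c_{\ge t}=c'_{\ge t'}$. If $t=t'+1$, then $c_{\ge t}=\m{next}_\sigma(c'_{\ge t'})$, where $\sigma$ is the last letter of $w_t$.
\end{enumerate}
Finite memory suffices, because (B3) compares each letter of $c$ with the latest three letters of $c'$.

\begin{lemma}\label{lem:fork}
Consider the normal tree given by $X$.
\begin{enumerate}
\item[(i)] If a strategy for $A$ enforces $\G\neg\m{err}$ from the root, there is $Y$ such that every outcome has $y=Y$ and $c(i)=C(w_i)(0)$ in all rounds $i\le t$.
\item[(ii)] Every $Y$ arises in this way from some strategy that enforces $\G\neg\m{err}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The word $y$ depends only on $(s,z)$, and $y'$ only on $(s',z')$. Agent $\opp$ chooses these two pairs independently. By (B1), $y$ is therefore the same word $Y$ on all outcomes.

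For $v\in\{0,1\}^i$, let $D(v)$ be the word $c_{\ge i}$ that $a$ writes when $s=0^i10^\omega$ and $z=v0^\omega$. Define $D'(v)$ in the same way for $b$. Conditions (B2) and (B3) give
\[
D(\varepsilon)=C(\varepsilon),\qquad D'(v)=D(v),\qquad D(v\zeta)=\m{next}_{(X(i),Y(i),\zeta)}(D'(v)).
\]
So $D(v)$ is the configuration reached on the stream $(X[0,i),Y[0,i),v)$. Since $c$ is the first track, in any round $i\le t$ agent $a$ writes $D(z[0,i))(0)=C(w_i)(0)$.

(ii) Let both agents write $Y$. Let $a$ write $C(w_i)(0)$ on $c$ in the rounds $i\le t$, and $C(w_t)(i-t)$ afterwards. Let $b$ do the same on $c'$, using $s',z'$ in place of $s,z$. Then (B1)--(B3) hold.
\end{proof}

By Lemma~\ref{lem:fork} with $\M=\M_1$, we have $n\in L_1$ iff some strategy tree satisfies
\[
\m{norm}\wedge\A\G\,\A\F[x=1]\wedge\Co{A}\G(\neg\m{err}\wedge\neg\m{beep}).
\]
Now let $\M=\M_3$. Outcomes with $t<\infty$ have finitely many beeps, and those with $t=\infty$ realize all $Z$. So in the normal tree given by $X$, the formula $\chi':=\Co{A}(\G\neg\m{err}\wedge\F\G\neg\m{beep})$ holds iff there is $Y$ such that, for all $Z$, $\M_3$ beeps only finitely often. Hence $n\in L_3$ iff some strategy tree satisfies $\m{norm}\wedge\neg\chi'$. This completes the proof of Theorem~\ref{thm:undec}.

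\section{Pushdown systems with a visible stack}\label{sec:pushdown}

A \emph{pushdown multi-agent system}~\cite{BMP26} has a finite set $Q$ of labeled control states and a stack. Its partial transition function maps a control state, a top symbol and a full decision to a pair $(q,\omega)$. The word $\omega$ replaces the top symbol, except that the bottom symbol always stays in place.

We add equivalences $\sim_a$ on $Q$. Two configurations are $\sim_a$-equivalent if their control states are equivalent and their stacks are equal. The induced infinite structure must be an open \CGS. Visibility of the stack cannot be dropped, since module checking is otherwise undecidable already for \CTL~\cite{ALMSV13}.

\begin{theorem}\label{thm:pushdown}
The statements of Theorem~\ref{thm:main} on pushdown systems hold.
\end{theorem}

\begin{proof}
\emph{Upper bounds for ordered patterns.}
Let $S$ be the finite set of pairs $(q,\omega)$ where $\omega$ is empty or occurs in the transition function. Put $(q,\omega)\sim_a(q',\omega')$ iff $q\sim_aq'$ and $\omega=\omega'$. From a given configuration, the sequence of stacks and the sequence of words $\omega$ determine each other. So prunings and strategies can be regarded as functions of observation sequences over $S$. Moreover, each $u\in O_\env^*$ determines a stack $\m{st}(u)$.

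Add the top symbol of $\m{st}(u)$ to the label of $u$ in an annotation, and let the automata of Section~\ref{sec:upper} use it to evaluate transitions and availability. On trees whose top symbols are right, the proofs of that section apply unchanged. Here $T((q,\omega),\en_u)$ is read as the tree from the configuration $(q,\m{st}(u))$.

Make the final automaton nondeterministic. In its emptiness game, one player chooses a label and a transition, and the other chooses a direction. Maintain $\m{st}(u)$ on a stack during this game, and allow only labels with the right top symbol. The first player wins iff $\varphi$ fails in some strategy tree. This is a pushdown parity game of size $\exp_{\ell+1}(n^{O(1)})$, with $\ell$ and $n$ as in Section~\ref{sec:upper}. Such games are solvable in exponential time~\cite{Wal01}.

\emph{Lower bounds for ordered patterns.}
Alternating machines with a pushdown stack and a work tape of length $f(n)\ge\log n$ accept exactly the languages in deterministic time $2^{2^{O(f(n))}}$~\cite{LLS84}. It thus suffices to carry out the reductions of Theorem~\ref{thm:lower} for such a machine $\M$.

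The words $C$ now describe the state and the work tape. A separator $\#_{d,\gamma,\omega}$ names the move $d$, the top symbol $\gamma$ that the move reads, and the word $\omega$ that replaces it. The local rule depends on $d$ and $\gamma$. The second clause of $J(i,i')$ also checks that the word $\omega$ in $x(i')$ is the one that $\M$ prescribes for $d$, $\gamma$, and the state and scanned symbol in $x[i,i')$.

When a separator is written in a round $>0$, the system replaces its own top symbol by $\omega$, provided that this symbol is $\gamma$. Otherwise it raises $\m{err}$ forever. In all other steps the stack is unchanged.

The stack is a function of $x$, which everybody views, so nobody gains information. The last conjunct of either formula excludes a wrong top symbol, since every $\m{dir}$ occurs on a quiet outcome from a $\m{go}$-node. In trees without a wrong top symbol, Lemmas~\ref{lem:clock} and~\ref{lem:clock2} hold as before. So the reductions remain correct, and each gains one exponential.

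The cases outside Theorem~\ref{thm:lower} are treated as at the beginning of Section~\ref{sec:lower}. Under perfect information, pushdown module checking is 2\EXP-hard for \CTL\ and 3\EXP-hard for \CTLS~\cite{BMP10}. It is 4\EXP-hard for \ATLS\ on two-agent turn-based systems~\cite{BMP26}.

\emph{Other patterns.}
Hardness is inherited from finite systems. The membership proof of Theorem~\ref{thm:undec} uses only that the structure is computable and finitely branching.
\end{proof}

Sections~\ref{sec:upper}--\ref{sec:pushdown} together prove Theorem~\ref{thm:main}.

\section{Conclusion}

We have determined the complexity of \ATL\ and \ATLS\ module checking for every information pattern, on finite systems and on pushdown systems with a visible stack. The problem is decidable exactly when every allowed coalition other than $\Ag$ is a chain above the environment. The number of exponentials then depends on the lengths of these chains, and it does not grow with the nesting of quantifiers. The perfect-information theorems of~\cite{BM17,BMP26} correspond to chains of length one.

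Two variants lie outside this classification. Under the \emph{subjective} semantics, a strategy must succeed from all histories that the coalition considers possible, so quantifiers also express knowledge. One may also require agents to observe certain actions, whereas our reductions use the fact that actions need not be visible in the states. It would be interesting to classify both variants in the same way.

\end{document}
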